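\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}

\title[Sharper diameter bounds for normal complexes]{Sharper diameter bounds for normal complexes,\\ at any distance from flagness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Menara showed that a normal $(d-1)$-complex with $n$ vertices and flag deficiency $p$ has dual diameter at most $2^p(n-d)$, and derived a Kalai--Kleitman analogue from a conjecture. We prove one unconditional bound that strengthens both: $2^p$ can be replaced by $\sum_{j\le\log_2(n-d)}\binom pj$. By splitting at random ratios in the Kalai--Kleitman argument, we also obtain the bound $(n-d)^{\log_2G}$ with $G=(\frac83\ln2+o(1))\,p/(\ln p)^2$. Taking $p=d$ improves the uniform bound of Liu, Ge and Ye for arbitrary polyhedra by a factor $(n-d)^{0.58}$ in high dimension. Finally, for normal complexes whose minimal nonfaces are edges or have more than $d-k$ vertices, we prove the bound $2^{k-1}(d-k)(n-d)$ if $k\ge1$, and the Hirsch bound if $k=0$.
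\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $\Delta$ is a pure simplicial complex with $n$ vertices whose facets have $d$ vertices, where $n>d\ge2$. Two facets are adjacent in the \emph{dual graph} when they differ in one vertex, and $\diam(\Delta)$ is the diameter of that graph. The complex is \emph{normal} if every link, including $\Delta$ itself, has a connected dual graph. Upper bounds for normal complexes apply to the graphs of pointed $d$-polyhedra with $n$ facets. Indeed, such a polyhedron can be made simple without lowering its diameter, and the vertex--facet incidences of a simple polyhedron form a normal complex; see \cite{KW67,EHRR10}.

The known general bounds come in two families. The first goes back to Larman and Barnette \cite{Lar70,Bar74}; for normal complexes, Holmes \cite{Hol18} brought it to the form $2^{d-2}(n-d)$. The second goes back to Kalai and Kleitman \cite{KK92}, and was refined by Todd \cite{Tod14} and Sukegawa \cite{Suk19}, among others. Its best uniform version known to us is due to Liu, Ge and Ye \cite[Thm.~1]{LGY26}: pointed polyhedra have diameter at most
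\begin{equation}\label{eq:LGY}
(n-d)^{\log_2G_d},\qquad G_d=\big(4\ln2+o(1)\big)\frac{d}{(\ln d)^2}.
\end{equation}
According to \cite[\S1]{CW26}, OpenAI has announced polytopes of superpolynomial diameter, so a polynomial bound should not be expected in general.

Flag normal complexes behave much better: Adiprasito and Benedetti \cite{AB14} proved that they satisfy the Hirsch bound $n-d$. After a first result of Novik (see \cite{LMS17}), Benedetti and Menara \cite{BM26} studied the range between the flag case and the general one. We cite their five main theorems as Theorems A--E. Our goal is to strengthen them, far enough that the bounds at the general end of the range improve too. We write
\[
\Phi(p,L):=\sum_{j=0}^{L}\binom pj,\qquad\text{so that}\qquad \Phi(p,L)\le\min\Big\{2^p,\binom{p+L}{p}\Big\}
\]
by Vandermonde's identity, and we put $L_0:=\lfloor\log_2(n-d)\rfloor$.

\bigskip
\noindent\textbf{Part I: Flag deficiency.}\par\smallskip
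The \emph{flag deficiency} $\fd(\Delta)$ of \cite{BM26} is the least $p$ such that all faces with at least $p$ vertices have flag links. Its variant $\fd^*(\Delta)$ also tolerates links of dimension at most one. For normal $\Delta$, Theorem B of \cite{BM26} states that $\diam(\Delta)\le2^{\fd^*(\Delta)}(n-d)$. Theorem E(a) states that if $\fd(\Delta)\le p$, then
\begin{equation}\label{eq:E}
\diam(\Delta)<(n-d+1)\binom{\lfloor\log_2(n-d+1)\rfloor+p}{p},
\end{equation}
provided that a conjecture on layered families holds.

We use a smaller parameter. A dual path is \emph{non-revisiting} if no vertex reappears after it has been dropped, and a complex is \emph{non-revisiting} if any two facets are joined by such a path. The \emph{revisiting deficiency} $\rd(\Delta)$ is the least $p$ such that all faces with at least $p$ vertices have non-revisiting links. Flag normal complexes \cite{AB14} and normal complexes of dimension at most one are non-revisiting. Hence, for normal $\Delta$,
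\[
\rd(\Delta)\le\fd^*(\Delta)\le\min\{\fd(\Delta),\,d-2\}.
\]

\begin{mainthm}\label{thm:1}
Let $\Delta$ be normal and let $\rd(\Delta)\le p\le d-1$. Then
\[
\diam(\Delta)\ \le\ (n-d)\sum_{j=0}^{L}\binom pj,\qquad\text{where }L=\Big\lfloor\log_2\frac{n-p+1}{d-p+1}\Big\rfloor\le L_0.
\]
In particular, \eqref{eq:E} holds unconditionally.
\end{mainthm}

For $p=\fd^*(\Delta)$ this equals the bound of Theorem B when $L\ge p$, and is smaller otherwise. Even for $p=d-2$ it can be exponentially smaller than both classical families at once (Section~\ref{sec:examples}). For large $p$ we can also lower the exponent of $n-d$.

\begin{mainthm}\label{thm:2}
For every $\varepsilon>0$ there is $p_0$ with the following property. If $p\ge p_0$ and $\Delta$ is normal with $\rd(\Delta)\le p$, then
\[
\diam(\Delta)\ \le\ (n-d)^{\log_2G},\qquad G=\Big(\frac83\ln2+\varepsilon\Big)\frac{p}{(\ln p)^2}.
\]
In particular, for $d\ge p_0$ this holds with $p=d$ for all normal $(d-1)$-complexes with $n$ vertices, and for all pointed $d$-polyhedra with $n$ facets.
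\end{mainthm}

This divides \eqref{eq:LGY} by $(n-d)^{\log_2(3/2)-o(1)}$. The bounds in \cite{Tod14,Suk19,LGY26} are obtained by solving the Kalai--Kleitman recurrence with increasing precision. Here we change the recurrence: in effect, each drop in dimension costs $4/3$ problems of half the size, instead of two.

\bigskip
\noindent\textbf{Part II: A gap in the sizes of the minimal nonfaces.}\par\smallskip
For $0\le k\le d-2$, condition $(\mathrm G_k)$ of \cite{BM26} asks that every clique with at most $d-k$ vertices in the graph of $\Delta$ be a face. Complexes satisfying $(\mathrm G_0)$ are called \emph{subflag}. Let $\delta_k(\Delta)$ be the largest diameter of a $k$-dimensional link. Theorem A of \cite{BM26} gives $\diam(\Delta)\le(n-d)\delta_k(\Delta)$, and hence $\diam(\Delta)\le2^{k-1}(n-d)^2$ for $k\ge1$. Besides normality and $(\mathrm G_k)$, it assumes that the clique complex of the graph of $\Delta$ is pure, normal and $(d-1)$-dimensional. We remove this assumption and make the bound linear in $n$.

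\begin{mainthm}\label{thm:3}
Let $\Delta$ be normal and satisfy $(\mathrm G_k)$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\diam(\Delta)\le(n-d)\,\delta_k(\Delta)$.
\item If $k=0$, then $\Delta$ is non-revisiting, and $\diam(\Delta)\le n-d$.
\item If $k\ge1$, then
\[
\diam(\Delta)\le\Phi(k-1,L_0)\,\min\{d-k,\,n-d\}\,(n-d)\le2^{k-1}(d-k)(n-d).
\]
\end{enumerate}
\end{mainthm}

Part (b) answers \cite[Question 9.4]{BM26}. It also shows that Main Theorems~\ref{thm:1} and~\ref{thm:2} apply as soon as the faces with at least $p$ vertices have subflag links. At the other extreme, $k=d-2$, the last bound in (c) is exactly $2^{d-2}(n-d)$.

\bigskip
\noindent\textbf{Part III: Weak normality and overlapping nonfaces.}\par\smallskip
Let $1\le q\le d-1$. The complex $\Delta$ is \emph{$q$-normal} if the links of its faces with at least $q$ vertices have connected dual graphs. Put $\mu_q=\big(f_{q-1}-\binom dq\big)/\binom{d-1}{q-1}$, where $f_{q-1}$ counts the faces with $q$ vertices.

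\begin{mainthm}\label{thm:4}
Let $\Delta$ have a connected dual graph.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Delta$ is $q$-normal and $h=\max\{0,\min\{\fd(\Delta)-q,\,d-q-2\}\}$, then
\[\diam(\Delta)\le3\,\Phi(h,L_0)\,\mu_q.\]
\item If $\Delta$ is normal, and some set of $g\ge1$ vertices contains the intersection of any two distinct minimal nonfaces, then
\[\diam(\Delta)<32\,g^{(\log_2g+7)/2}\,(n-d+1).\]
\end{enumerate}
\end{mainthm}

Part (a) implies both estimates of Theorem D of \cite{BM26}, and it implies Theorem E(b) without the conjecture. Part (b) replaces the factor $2^g$ of Theorem C by a quasi-polynomial; unlike Theorem C, it needs normality.

\medskip
\textbf{Organization.} Section~\ref{sec:windows} contains three lemmas on distance layers. Sections~\ref{sec:1}--\ref{sec:4} prove the four main theorems in order. Comparisons and open problems are in Sections~\ref{sec:examples} and~\ref{sec:questions}.

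\section{Distance layers and their windows}\label{sec:windows}

In Sections~\ref{sec:windows}--\ref{sec:2} we fix a normal complex $\Delta$, a facet $A$, and an integer $p\ge\rd(\Delta)$. We use the layering of \cite{KK92,EHRR10}. The \emph{height} of a facet is its dual distance from $A$. For a face $\sigma$, let $I_\sigma$ be the set of heights of the facets containing $\sigma$. Heights of adjacent facets differ by at most one, so normality makes $I_\sigma$ an interval of integers.

\begin{definition}
A \emph{window} is a pair $(\sigma,J)$, where $\sigma$ is a face and $J\subseteq I_\sigma$ is an interval of integers. Put
\[
V(\sigma,J):=\{v\notin\sigma:\ \sigma\cup v\in\Delta,\ I_{\sigma\cup v}\cap J\ne\emptyset\}.
\]
The window has \emph{size} $|V(\sigma,J)|$ and \emph{depth} $\max\{p-|\sigma|,0\}$. If $J\ne\emptyset$, its \emph{excess} is $|V(\sigma,J)|-(d-|\sigma|)\ge0$.
\end{definition}

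Note that $V(\sigma\cup v,J')\subseteq V(\sigma,J)\setminus v$ whenever $J'\subseteq J\cap I_{\sigma\cup v}$. The following observation takes the place of the conjecture in \cite{BM26}.

\begin{lemma}\label{lem:base}
A nonempty window $(\sigma,J)$ of depth $0$ and excess $e$ has $|J|-1\le e$.
\end{lemma}

\begin{proof}
Let $J=[a,b]$; we may assume $a<b$. Since $\lk\sigma$ is non-revisiting, there is a non-revisiting path of facets containing $\sigma$ from height $a$ to height $b$. Stop it at its first facet of height $b$, and then start it at its last facet of height $a$. This subpath has all its heights in $J$, and it has at least $b-a$ steps. Its first facet has $d-|\sigma|$ vertices in $V(\sigma,J)$, and each step brings in a new one.
\end{proof}

The next lemma is the pigeonhole step of Kalai and Kleitman, with unequal parts.

\begin{lemma}\label{lem:split}
Let $(\sigma,J)$ be a window and $X$ a set of vertices. Let $y^-,y^+\ge0$ be reals with $y^-+y^+\ge|V(\sigma,J)\cap X|$. Let $J^-$ be the longest initial subinterval of $J$ with $|V(\sigma,J^-)\cap X|\le y^-$, and $J^+$ the longest final one with $|V(\sigma,J^+)\cap X|\le y^+$. If $J^\circ:=J\setminus(J^-\cup J^+)$ is nonempty, then $J^\circ\subseteq I_{\sigma\cup v}$ for some $v\in V(\sigma,J)\cap X$.
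\end{lemma}

\begin{proof}
Let $J^\circ=[a,b]$. The sets $V(\sigma,J^-\cup a)\cap X$ and $V(\sigma,J^+\cup b)\cap X$ have more than $y^-$ and $y^+$ elements respectively, so they share a vertex $v$. The interval $I_{\sigma\cup v}$ contains a number $\le a$ and a number $\ge b$.
\end{proof}

When $X$ is not mentioned, it is the whole vertex set. For real $x\ge1$ put
\[
\Psi(x):=2^{(\log_2x+2)(\log_2x+5)/2}=32\,x^{(\log_2x+7)/2}.
\]
Dimension-free bounds of this order are known; see \cite{Poly3} and \cite[Thm.~2]{LGY26}. We need a version relative to $X$.

\begin{lemma}\label{lem:free}
Let $K$ be a positive integer such that any two facets $F,F'$ with $F\cap X=F'\cap X$ are at distance less than $K$. Let $x\ge1$. If $(\sigma,J)$ is a window with $\sigma\subseteq X$ and $|V(\sigma,J)\cap X|\le x$, then $|J|\le K\Psi(x)$. In particular, every window of size at most $x$ has $|J|\le\Psi(x)$.
\end{lemma}

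\begin{proof}
Define the increasing function $f$ by $f(0)=1$ and $f(g)=f(g-1)+2f(\lfloor g/2\rfloor)$. We claim that $|J|\le Kf(g)$ if $|V(\sigma,J)\cap X|\le g$. For $g=0$, all facets containing $\sigma$ with height in $J$ meet $X$ exactly in $\sigma$, so $|J|\le K$. For $g\ge1$, use Lemma~\ref{lem:split} with $y^\pm=g/2$, and apply induction to $(\sigma,J^\pm)$ and $(\sigma\cup v,J^\circ)$.

Now $f(1)=3$ and $f(2^j)\le1+2^{j+1}f(2^{j-1})\le2^{j+2}f(2^{j-1})$. Hence $f(2^j)\le2^{(j+1)(j+4)/2}$, and we take $j=\lceil\log_2x\rceil$. For the last statement, let $X$ be the whole vertex set and $K=1$.
\end{proof}

\section{Flag deficiency: proof of Main Theorem~\ref{thm:1}}\label{sec:1}

Larman's argument cuts the layers greedily into blocks, beginning at one end. We begin instead at the middle vertex of Kalai and Kleitman, and work outwards. Each vertex still meets at most two blocks, and now all blocks but one have at most half the size. We set $\Phi(q,-1):=0$.

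\begin{theorem}\label{thm:local}
Assume $p\le d-1$. Put $c=d-p+1$ and $L(e)=\lfloor\log_2(1+e/c)\rfloor$. Every nonempty window $(\sigma,J)$ of depth $q$ and excess $e$ satisfies
\[
|J|-1\ \le\ e\,\Phi(q,L(e)).
\]
\end{theorem}

\begin{proof}
We use induction on $q$; the case $q=0$ is Lemma~\ref{lem:base}. Let $q\ge1$ and $r=d-|\sigma|$, so that $r\ge c\ge2$. Let $\nu=e+r$ be the size of the window. For $v\in V(\sigma,J)$ write $J(v)=J\cap I_{\sigma\cup v}$. These intervals cover $J$.

Apply Lemma~\ref{lem:split} with $y^\pm=\nu/2$. There is a vertex $v_0$ such that the part of $J$ to the left of $J(v_0)$ lies in $J^-$, and the part to the right lies in $J^+$. If $J^\circ\ne\emptyset$, the lemma provides it. Otherwise $J^-\ne\emptyset$, because $J^+\ne J$, and any $v_0$ with $\max J^-\in J(v_0)$ will do. Enlarging $J(v_0)$ preserves this property, so we may take $J_0:=J(v_0)$ to be inclusion-maximal among the $J(v)$.

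Define blocks $J_1,J_2,\dots$ to the right of $J_0$ as follows. If $t=1+\max J_{i-1}$ lies in $J$, choose $v_i$ with $t\in J(v_i)$ and $\max J(v_i)$ as large as possible, and put $J_i=[t,\max J(v_i)]$. Define $J_{-1},J_{-2},\dots$ symmetrically on the left. Let $b$ be the total number of blocks. No interval $J(w)$ meets both $J_{i-1}$ and $J_{i+1}$, since this would contradict the choice of $v_i$. So the numbers $\nu_i=|V(\sigma,J_i)|$ satisfy
\[
\sum_i\nu_i\le2\nu,\qquad \nu_0\le\nu,\qquad \nu_i\le\nu/2\quad(i\ne0).
\]

The window $(\sigma\cup v_i,J_i)$ has depth $q-1$ and excess $e_i\le\nu_i-r$. Thus $e_0\le e$, and $e_i\le(e-r)/2$ for $i\ne0$. Write $L=L(e)$. Since $r\ge c\ge2$, for $i\neq0$ we get
\[
e_i+1\le e/2\qquad\text{and}\qquad 0\le L(e_i)\le L-1.
\]
Moreover $e_0+\sum_{i\ne0}(e_i+1)\le2e$. For $b\le3$ this follows from the last display. For $b>3$ the left side is at most $2\nu-br+b-1=2e+1-(b-2)(r-1)$.

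By induction, and because $\Phi(q-1,L-1)\ge1$ when $b\ge2$,
\begin{align*}
|J|-1=(|J_0|-1)+\sum_{i\ne0}|J_i|
&\le e_0\,\Phi(q-1,L)+(2e-e_0)\,\Phi(q-1,L-1)\\
&\le e\big(\Phi(q-1,L)+\Phi(q-1,L-1)\big)=e\,\Phi(q,L).
\end{align*}
The second inequality uses $e_0\le e$, and the final equality is Pascal's rule.
\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:1}]
Choose $A$ so that $I_\emptyset=[0,\diam(\Delta)]$. The window $(\emptyset,I_\emptyset)$ has depth $p$ and excess $n-d$, so Theorem~\ref{thm:local} gives the bound. Finally $L\le L_0$, since $L(1)=0$ and $1+e/c\le e$ for $e\ge2$.
\end{proof}

\begin{remark}
The conjecture that we have bypassed, \cite[Conjecture 7.1]{BM26}, implies the polynomial Hirsch conjecture. It predicts at most $m-d+1$ layers for any layered family of $d$-subsets of an $m$-set in which each face occupies an interval of layers and whose graph has no $(d+1)$-clique. Take the layers of any normal $\Delta$, and replace each facet $F$ by all sets $\{(v,\pi(v)):v\in F\}$ with $\pi\colon F\to[d]$ bijective. Faces still occupy intervals, and the graph is now $d$-partite. The conjecture would thus give $\diam(\Delta)\le d(n-1)$. So it is incompatible with the announcement reported in \cite{CW26}, on which none of our results depends.
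\end{remark}

\section{Random splittings: proof of Main Theorem~\ref{thm:2}}\label{sec:2}

The Kalai--Kleitman recurrence bounds $|J^-|$ and $|J^+|$ by their worst cases at the single split $y^-=y^+$. We prove by induction a stronger statement, which bounds an \emph{average} of $|J^\pm|$ over several thresholds. This makes a random split cheaper than the even one. As in \cite{LGY26}, the factor $2^{-\alpha^2/2}$ below comes from treating problems with few vertices by a dimension-free estimate.

\begin{theorem}\label{thm:random}
For every $\kappa>4/3$ there is $\alpha_0$, depending only on $\kappa$, such that for all reals $\alpha\ge\alpha_0$ and $x\ge2^\alpha$, every window $(\sigma,J)$ of depth $q$ and size at most $x$ satisfies
\[
|J|\le C\lambda^qx^\alpha,\qquad\text{where }C=2^{-\alpha^2/2+7\alpha}\text{ and }\lambda=\exp(\kappa2^{-\alpha}).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the parameters.} For $\theta>1$ and an integer $R\ge1$, let $U$ be the random variable with values $u_j=\theta^j$, $0\le j\le R$, such that $\Pr[U\ge u_j]=u_j^{-2}$. Then
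\[
\E[1/U]=(1-\theta^{-2})\sum_{j=0}^{R-1}\theta^{-3j}+\theta^{-3R}.
\]
As $R\to\infty$ this tends to $(1-\theta^{-2})/(1-\theta^{-3})$, which tends to $2/3$ as $\theta\to1$. Fix $\theta$ and $R$ with $\kappa_0:=2\,\E[1/U]<\kappa$, and put $\eta=\kappa_02^{-\alpha}$. Choose $\alpha_0\ge40$ so that for all $\alpha\ge\alpha_0$,
\begin{equation}\label{eq:param}
u_R^{2/\alpha}\le\tfrac32,\qquad R\eta\le\tfrac12,\qquad \eta\le(1-\lambda^{-1})(1-R\eta).
\end{equation}
The last condition can be met because $(1-\lambda^{-1})/\eta\to\kappa/\kappa_0>1$ as $\alpha\to\infty$.

\smallskip
\emph{Step 2: the stronger statement.} For a window $S=(\sigma,J)$, let $\beta_S^-(y)$ be the largest cardinality of an initial subinterval $J'$ of $J$ with $|V(\sigma,J')|\le y$. Define $\beta^+_S(y)$ likewise with final subintervals. We show that for every $x\ge2^\alpha$ and every window $S$, of any size and of any depth $q$,
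\begin{equation}\label{eq:strong}
\E\,\beta^\pm_S(xU^{1/\alpha})\le C\lambda^qx^\alpha.
\end{equation}
If $S$ has size at most $x$, the left side equals $|J|$, so the theorem follows.

If $x\le2^{\alpha+2}$, then $xU^{1/\alpha}\le2^{\alpha+3}$. By Lemma~\ref{lem:free} and $\alpha\ge40$, the left side of \eqref{eq:strong} is at most $2^{(\alpha+5)(\alpha+8)/2}\le2^{\alpha^2/2+7\alpha}\le Cx^\alpha$. Now fix $x>2^{\alpha+2}$. By induction on $\lfloor x\rfloor$, we may assume \eqref{eq:strong}, for both signs and all windows, at every point of $[x/4,3x/4]$. We treat $\beta^-$; the proof for $\beta^+$ is its mirror image.

\smallskip
\emph{Step 3: weights.} Put $x_j=xu_j^{1/\alpha}$. For a window $S=(\sigma,J)$ and $t\in J$, let
\[
a_S(t)=\big|V(\sigma,J\cap(-\infty,t])\big|,\qquad w_S(t)=\Pr\big[xU^{1/\alpha}\ge a_S(t)\big].
\]
The total weight $W(S):=\sum_{t\in J}w_S(t)$ equals $\E\,\beta_S^-(xU^{1/\alpha})$. The weight $w_S(t)$ is nonincreasing in $t$. It equals $1$ if $a_S(t)\le x_0$, it equals $u_j^{-2}$ if $x_{j-1}<a_S(t)\le x_j$, and it vanishes if $a_S(t)>x_R$. Deleting the elements of weight zero leaves a window of size at most $x_R$ with the same total weight. So it suffices to prove, for $0\le j\le R$, that every window $S$ of depth $q$ and size at most $x_j$ satisfies
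\begin{equation}\label{eq:inner}
W(S)\le\big(1-(R-j)\eta\big)\,C\lambda^qx^\alpha.
\end{equation}
We do this by induction on $q+j$, with $x$ fixed. If $q=0$, Lemma~\ref{lem:base} gives $W(S)\le|J|\le x_R+1\le2x\le\frac12Cx^\alpha$, which suffices by \eqref{eq:param}. From now on $q\ge1$, and we put $\Lambda=\eta\,C\lambda^qx^\alpha$.

\smallskip
\emph{Step 4: choosing the split.} Let $U'$ be an independent copy of $U$, and set
\[
y^-=\frac x2\Big(\frac U{U'}\Big)^{1/\alpha},\qquad y^+=\frac x2\Big(\frac{u_j^2\,U'}{U}\Big)^{1/\alpha}.
\]
Then $y^-+y^+\ge2\sqrt{y^-y^+}=x_j$. So Lemma~\ref{lem:split} applies to every outcome, with $|J^\pm|=\beta_S^\pm(y^\pm)$.

Given $U'$, we have $y^-=x'U^{1/\alpha}$ with $x'=\frac x2(U')^{-1/\alpha}$. Given $U$, we have $y^+=x''(U')^{1/\alpha}$ with $x''=\frac x2(u_j^2/U)^{1/\alpha}$. By \eqref{eq:param}, both $x'$ and $x''$ lie in $[x/4,3x/4]$. Applying \eqref{eq:strong} at these points and averaging, we find
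\[
\E|J^-|\le C\lambda^q\Big(\frac x2\Big)^\alpha\E[1/U']=\frac\Lambda2,\qquad
\E|J^+|\le C\lambda^q\Big(\frac x2\Big)^\alpha u_j^2\,\E[1/U]=u_j^2\,\frac\Lambda2.
\]
Hence we can fix an outcome with
\begin{equation}\label{eq:cheap}
|J^-|+u_j^{-2}|J^+|\le\Lambda.
\end{equation}

\smallskip
\emph{Step 5: the reduction.} All weights in $S$ are at least $u_j^{-2}$. So $T=\{t\in J:w_S(t)=u_j^{-2}\}$ is a final subinterval of $J$, possibly empty, and $T=J$ if $j=0$.

Suppose first that $J^+\subseteq T$. By \eqref{eq:cheap}, the set $J^-\cup J^+$ has weight at most $\Lambda$. If $J^\circ\ne\emptyset$, Lemma~\ref{lem:split} gives a window $S'=(\sigma\cup v,J^\circ)$ of depth $q-1$ and size at most $x_j$. On $J^\circ$ we have $a_{S'}\le a_S$, and so $w_{S'}\ge w_S$. Whether or not $J^\circ$ is empty, induction yields
\[
W(S)\le\Big(\lambda^{-1}\big(1-(R-j)\eta\big)+\eta\Big)C\lambda^qx^\alpha.
\]
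This implies \eqref{eq:inner}, by the last condition in \eqref{eq:param}.

Suppose instead that $J^+\not\subseteq T$. Then $j\ge1$ and $T\subseteq J^+$, so $T$ has weight at most $\Lambda$ by \eqref{eq:cheap}. The window $(\sigma,J\setminus T)$ has depth $q$ and size at most $x_{j-1}$, and its weights agree with those of $S$. By induction,
\[
W(S)\le\big(1-(R-j+1)\eta\big)C\lambda^qx^\alpha+\Lambda,
\]
which is \eqref{eq:inner}.
\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:2}]
Put $m=n-d$, $\gamma=\frac83\ln2+\varepsilon$ and $\alpha=\log_2G$. Fix $\kappa>4/3$ with $2\kappa\ln2<\gamma$. As $p\to\infty$ we have $\alpha\sim\ln p/\ln2$, so
\[
\log_2\lambda^p=\frac{\kappa(\ln p)^2}{\gamma\ln2}=\Big(\frac{\kappa\ln2}{\gamma}+o(1)\Big)\alpha^2.
\]
Since $\kappa\ln 2/\gamma<1/2$, we can choose $p_0$ so that $p\ge p_0$ implies $\alpha\ge\alpha_0\ge40$ and $\log_2\lambda^p\le\alpha^2/2-8\alpha$.

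Let $A,B$ be facets at distance $D=\diam(\Delta)$. As in the $d$-step reduction of \cite{KW67}, put $\sigma=A\cap B$. Then $|\sigma|\ge2d-n$, so $(\sigma,[0,D])$ is a window of size at most $2m$ and depth at most $p$. If $2m\ge2^\alpha$, Theorem~\ref{thm:random} gives
\[
D<2^{-\alpha^2/2+8\alpha}\lambda^pm^\alpha\le m^\alpha.
\]
If $m=1$, then $D\le1$. In the remaining case $\ell=\log_2m$ lies in $[1,\alpha]$, and Lemma~\ref{lem:free} gives $\log_2D\le(\ell+3)(\ell+6)/2\le\ell(\alpha+27)/2\le\alpha\ell$.
\end{proof}

\section{A gap in the nonfaces: proof of Main Theorem~\ref{thm:3}}\label{sec:3}

Let $\Delta$ be normal with $(\mathrm G_k)$, put $s=d-k-1\ge1$, and fix distinct facets $A,B$. Let $\Gamma$ be the graph of $\Delta$. For a clique $\sigma$, let $\Gamma_\sigma$ be the subgraph induced on the common neighbors of $\sigma$. Cliques with at most $s+1$ vertices are faces. So for $|\sigma|<s$ the graph $\Gamma_\sigma$ is the graph of $\lk\sigma$, which is connected. For $|\sigma|=s$ it has the same vertices as $\lk\sigma$.

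We adapt the combinatorial segments of \cite{AB14}, in the formulation by admissible orderings due to Labb\'e, Manneville and Santos \cite[\S2]{LMS17}. There are two changes: we order only $s$ vertices, and we walk along cliques that need not be faces.

\subsection{Descents}
Let $Q$ be a clique with more than $s$ vertices. A \emph{frame} $(x_1,\dots,x_s)$ of $Q$ is any output of the following procedure. Start with $\Gamma_0=\Gamma$ and $T_0=B$. For $j=1,\dots,s$, let $\rho_j$ be the distance to $T_{j-1}$ in $\Gamma_{j-1}$, choose $x_j\in Q\setminus\{x_1,\dots,x_{j-1}\}$ minimizing $\rho_j$, and put
\[
\Gamma_j=\Gamma_{\{x_1,\dots,x_j\}},\qquad T_j=\big\{v\in\Gamma_j:\ \rho_j(v)=\max\{\rho_j(x_j)-1,0\}\big\}.
\]
Note that $\Gamma_{j-1}$, $T_{j-1}$ and $\rho_j$ depend only on $x_1,\dots,x_{j-1}$, and not on $Q$.

Let $t=\min\{s,|Q\cap B|\}$. For $j\le t$ we have $x_j\in B$, $\rho_j(x_j)=0$ and $T_j=B\setminus\{x_1,\dots,x_j\}$. For $j>t$, induction shows that $T_{j-1}$ is nonempty and disjoint from $Q$, so that $1\le\rho_j(x_j)<\infty$. Indeed, $T_j$ then contains the next vertex on a shortest path from $x_j$ to $T_{j-1}$, and it misses $Q$ by the choice of $x_j$. In particular,
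\begin{equation}\label{eq:pos}
\rho_j(x_j)\ge1\quad\Longrightarrow\quad\rho_l(x_l)\ge1\ \text{ for all }l\ge j.
\end{equation}

A vertex $z\in\Gamma_s$ is \emph{improving} if $\rho_j(z)<\rho_j(x_j)$ for some $j$, and the least such $j$ is its \emph{level}. The other vertices of $\Gamma_s$ are \emph{idle}. All vertices of $Q$ outside the frame are idle. If the frame lies in $B$, every vertex of $\Gamma_s$ is idle. If it does not, then the vertices of the nonempty set $T_s$ are improving, and so are those of $B\cap\Gamma_s$ (take $j=t+1$).

\begin{definition}
A \emph{descent} is a sequence of cliques $Q_0,\dots,Q_\ell$ with frames $\sigma_0,\dots,\sigma_\ell$ such that, for each $i<\ell$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q_{i+1}$ contains $\sigma_i$, and contains exactly one vertex $y_i$ that is improving for $\sigma_i$;
\item if $j_i$ is the level of $y_i$, then $\sigma_{i+1}$ begins with the first $j_i-1$ entries of $\sigma_i$, followed by $y_i$.
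\end{enumerate}
\end{definition}

Any clique satisfying (i) has a frame satisfying (ii), because its vertices outside $\sigma_i\cup y_i$ are idle. Each step decreases the vector $(\rho_j(x_j))_{j\le s}$ lexicographically. So, however we choose the steps, after finitely many of them the frame lies in $B$.

\begin{lemma}\label{lem:idle}
In a descent, let $z$ be idle for $\sigma_i$, and suppose that $\sigma_{i'}\cup z$ is a clique for some $i'>i$. Then $z$ is adjacent to $y_i$, and $j_i<j_a$ whenever $i<a<i'$. Consequently, each vertex is idle for at most $s+1$ frames of the descent.
\end{lemma}

\begin{proof}
Write $x^a_j$ for the $j$-th entry of $\sigma_a$, and let $j=\min\{j_a:i\le a<i'\}$. The frames $\sigma_i,\dots,\sigma_{i'}$ share their first $j-1$ entries, and hence the function $\rho_j$. A step of level $j$ lowers $\rho_j(x_j)$ by exactly one, and the other steps keep $x_j$. Since $z$ is idle for $\sigma_i$ and $\sigma_{i'}\cup z$ is a clique,
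\[
\rho_j(x^i_j)\le\rho_j(z)\le\rho_j(x^{i'}_j)+1.
\]
So exactly one step $b\in[i,i')$ has level $j$, and $y_b=x^{i'}_j$ is distinct from $z$ and adjacent to it. We must show that $b=i$.

Suppose $b>i$, and let $j'=\min\{j_a:i\le a<b\}$, so that $j'>j$. The frames $\sigma_i,\dots,\sigma_b$ share their entries $x_1,\dots,x_{j'-1}$, and both $y_b$ and $z$ lie in $\Gamma_{j'-1}$. We have $\rho_j(x_j)\ge1$ and $y_b\in T_j$. If $j<l<j'$ and $y_b\in T_{l-1}$, then $\rho_l(y_b)=0$ and $\rho_l(x_l)\le1$, so $y_b\in T_l$. Hence $y_b\in T_{j'-1}$, and
\[
\rho_{j'}(x^i_{j'})\le\rho_{j'}(z)\le1.
\]
A step $a\in[i,b)$ of level $j'$ therefore produces a frame with $\rho_{j'}(x^{a+1}_{j'})=0$ and $\rho_j(x_j)\ge1$. This contradicts \eqref{eq:pos}.

Finally, let $z$ be idle at the indices $i_1<\dots<i_c$. Taking $i'=i_c$ gives $j_{i_1}<\dots<j_{i_{c-1}}$, so $c-1\le s$.
\end{proof}

\subsection{From descents to dual paths}

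\begin{proof}[\bf Proof of Main Theorem~\ref{thm:3}(a) and (b)]
Put $Q_0=A$. As long as $\sigma_i\not\subseteq B$, choose any improving vertex $y_i$ and set
\begin{equation}\label{eq:rule}
Q_{i+1}=\{y_i\}\cup\{z\in Q_i:\ z\text{ is adjacent to }y_i\}.
\end{equation}
This gives a descent with $\sigma_\ell\subseteq B$. A vertex dropped at step $i$ is idle for $\sigma_i$ and not adjacent to $y_i$. By Lemma~\ref{lem:idle} it forms a clique with no later frame. So it lies in no later $Q_{i'}$, and it does not lie in $B$.

Continue to apply \eqref{eq:rule}, now letting $y_i$ run through $B\setminus Q_\ell$. These steps drop no vertex of $B$, so they keep $\sigma_\ell$. We obtain cliques $Q_0=A,\dots,Q_N\supseteq B$ with $|Q_i\cap Q_{i+1}|\ge s$ and $Q_{i+1}\setminus Q_i=\{y_i\}$, in which no dropped vertex returns. Hence $1\le N\le n-d$.

Order the vertices of $\bigcup_iQ_i$ linearly: first those of $B$, then the others by decreasing index of their last clique. Then $Q_i\cap Q_{i+1}$ is an initial segment of $Q_i$. Let $\tau_i$ and $F_i$ consist of the first $s$ and the first $s+1$ elements of $Q_i$. By $(\mathrm G_k)$, each $F_i$ is a face. Since $\tau_i$ also consists of the first $s$ elements of $Q_{i+1}\setminus y_i$, we have $\tau_i\subseteq F_i\cap F_{i+1}$. Moreover $F_0\subseteq A$ and $F_N\subseteq B$. Extend each $F_i$ to a facet, using $A$ for $i=0$ and $B$ for $i=N$. The $i$-th and $(i+1)$-st of these facets both contain $\tau_i$, whose link is $k$-dimensional. So they are at distance at most $\delta_k(\Delta)$, which proves (a).

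If $k=0$, the $F_i$ are themselves facets, and consecutive ones are equal or adjacent. Whenever a vertex $z$ survives a step, so do its predecessors in $Q_i$. Thus the position of $z$ in $Q_i$ never decreases, and $\{i:z\in F_i\}$ is an interval. Omitting repetitions, we get a non-revisiting path from $A$ to $B$. This proves (b).
\end{proof}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:3}(c)]
Put $M=\Phi(k-1,L_0)\ge1$. A $k$-dimensional link is normal, has revisiting deficiency at most $k-1$, and has at most $n-d+k+1$ vertices. By Theorem~\ref{thm:local}, each of its nonempty windows $(\emptyset,J)$ of excess $e$ satisfies
\begin{equation}\label{eq:link}
|J|-1\le Me.
\end{equation}
In particular $\delta_k(\Delta)\le M(n-d)$, so (a) gives $\diam(\Delta)\le M(n-d)^2$. It remains to prove $\dist(A,B)\le M(s+1)(n-d)$.

We build a descent of facets, starting from $Q_0=A$. Given $Q_i$ and $\sigma_i$, measure heights in $\lk\sigma_i$ from the facet $Q_i\setminus\sigma_i$.

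If $\sigma_i\not\subseteq B$, choose a facet $F$ of $\lk\sigma_i$ that contains an improving vertex and has the least possible height $D_i\ge1$. It is adjacent to a facet with no improving vertex, so it contains exactly one, and we may put $Q_{i+1}=\sigma_i\cup F$. Let $W_i$ be the union of the facets of $\lk\sigma_i$ of height less than $D_i$. Its vertices are idle for $\sigma_i$, and hence lie outside $B$. By \eqref{eq:link}, $D_i-1\le M(|W_i|-k-1)$, so $D_i\le M|W_i|$.

Eventually $\sigma_\ell\subseteq B$. Let $D_\ell$ be the height of $B\setminus\sigma_\ell$. Let $W_\ell$ consist of the vertices outside $B$ that lie in facets of $\lk\sigma_\ell$ of height at most $D_\ell$. They are idle for $\sigma_\ell$. The window $(\emptyset,[0,D_\ell])$ has excess $|W_\ell|$, so $D_\ell\le M|W_\ell|$.

By Lemma~\ref{lem:idle}, each of the $n-d$ vertices outside $B$ lies in at most $s+1=d-k$ of the sets $W_i$. Therefore
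\[
\dist(A,B)\le\sum_{i=0}^\ell D_i\le M\sum_{i=0}^\ell|W_i|\le M(d-k)(n-d).\qedhere
\]
\end{proof}

\section{Weak normality and overlaps: proof of Main Theorem~\ref{thm:4}}\label{sec:4}

We use two results of \cite{BM26} on pure complexes with connected dual graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $M\ge1$. Suppose that the link $K$ of each face with $q$ vertices has a connected dual graph and $\diam(K)\le M(f_0(K)-(d-q))$. Then $\diam(\Delta)\le3M\mu_q$ \cite[Lemma 6.1(a)]{BM26}.
\item Suppose that $X$ contains the intersection of any two distinct minimal nonfaces. Then facets $F,F'$ with $F\cap X=F'\cap X$ are at distance at most $n-d$ \cite[\S5, first part of the proof of Theorem C]{BM26}.
\end{enumerate}

\begin{proof}[\bf Proof of Main Theorem~\ref{thm:4}]
(a) Let $K$ be the link of a face with $q$ vertices. It is normal, and $f_0(K)-(d-q)\le n-d$. We check the hypothesis of (i) with $M=\Phi(h,L_0)$. It is clear if $K$ is a simplex or has dimension zero. Otherwise
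\[
\rd(K)\le\min\big\{\max\{\fd(\Delta)-q,0\},\,d-q-2\big\}=h,
\]
and we apply Main Theorem~\ref{thm:1} to $K$.

(b) Let $X$ be the given set of $g$ vertices. By (ii), Lemma~\ref{lem:free} applies with the constant $n-d+1$. For the window $(\emptyset,[0,\diam(\Delta)])$ it gives $\diam(\Delta)+1\le(n-d+1)\Psi(g)$.
\end{proof}

\section{Examples and comparisons}\label{sec:examples}

\subsection{Arbitrary normal complexes}
Let $n=2^{(\gamma+o(1))d}$ with $0<\gamma<1/2$, and take $p=d-2$. Each bound in Table~\ref{tab} has the form $n\,2^{(c+o(1))d}$. If $H$ is the binary entropy, Main Theorem~\ref{thm:1} gives $c=H(\gamma)$. The binomial form of the Kalai--Kleitman bound, as in \eqref{eq:E}, gives $c=(1+\gamma)H\big(\frac\gamma{1+\gamma}\big)$.

\begin{table}[h]
\begin{tabular}{cccc}
$\gamma$ & Larman--Barnette & Kalai--Kleitman & Main Theorem~\ref{thm:1}\\ \hline
$1/10$ & $1$ & $0.483$ & $0.469$\\
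$1/4$ & $1$ & $0.902$ & $0.811$\\
$1/3$ & $1$ & $1.082$ & $0.918$
\end{tabular}
\medskip
\caption{The constant $c$, rounded to three decimals.}\label{tab}
\end{table}

\subsection{Skeleta of flag spheres}
Let $d\ge3$, and let $\Delta$ be the $(d-1)$-skeleton of a flag sphere of dimension at least $d$. It is Cohen--Macaulay, hence normal, and it is subflag. Its clique complex is the whole sphere, so Theorem A of \cite{BM26} does not apply. No link of positive dimension is flag, so $\fd^*(\Delta)=d-2$ and Theorem B gives only $2^{d-2}(n-d)$. Main Theorem~\ref{thm:3}(b) gives $n-d$ and shows that $\rd(\Delta)=0$. Thus the gap between $\rd$ and $\fd^*$ can be as large as their ranges allow.

\section{Questions}\label{sec:questions}

\begin{question}
Main Theorem~\ref{thm:2} improves the constant in \eqref{eq:LGY}, but not the order $d/(\ln d)^2$, and it does not supersede the estimates in \cite{LGY26} that are tailored to $n$ polynomial in $d$. Does Theorem~\ref{thm:random} hold for some $\kappa<4/3$, or even for every $\kappa>0$?
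\end{question}

\begin{question}
For $L\ge p$, Main Theorem~\ref{thm:1} still has the factor $2^p$. Is there $c<2$ such that $\diam(\Delta)=O(c^{\rd(\Delta)}n)$ for all normal complexes?
\end{question}

\begin{question}
Can the factor $\min\{d-k,n-d\}$ in Main Theorem~\ref{thm:3}(c) be replaced by a function of $k$ alone, as happens for $k=0$?
\end{question}

\end{document}
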